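\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The time at which a network that evolves via node addition, random attachment
and random node deletion forgets its initial structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present rigorous results for the loss of memory in networks that evolve by node
addition and random attachment, with probability $(1+\eta)/2$ per step, and by random
node deletion otherwise. Budnick, Biham and Katzav solved the master equation of this
model and showed that the degree distribution loses its dependence on the initial
condition. Here we determine when the entire unlabeled network does so, in total
variation distance, for all $-1<\eta<1$. For any sparse initial network of $N_0$ nodes
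that contains of order $N_0$ disjoint edges, the distance drops abruptly from $1$ to
$0$. The threshold is given by an explicit formula with three terms, which account for
edges, hubs and cycles. For light-tailed initial networks we obtain necessary and
sufficient conditions for both limits. An Erd\H{o}s-R\'enyi network is forgotten when
the size reaches order $N_0^{2/(2-\eta)}$, or after $\frac12N_0\ln N_0$ steps if
$\eta=0$, although a diverging number of its edges are still present. Lattices and
scale-free networks can be remembered for longer. Their forgetting exponent has a kink
at $\eta=(g-4)/(g-2)$, where $g$ is the girth or the degree exponent, respectively. We
also obtain the exact rate of convergence of the degree distribution. It has no
singularity at $\eta=-1/3$, where a dynamical transition was previously reported.
\end{abstract}

\maketitle

\section{Introduction}

Many social, biological and technological networks gain and lose nodes at the same
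time. A basic question about such a network is how much of its present structure is
produced by the dynamics, and how much is inherited from the state in which it started.

For pure growth the inheritance can be permanent. Bubeck, Mossel and R\'acz
\cite{BMR} and Curien et al.\ \cite{CDKM} showed that the seed of a preferential
attachment tree affects the distribution of the unlabeled tree at arbitrarily late
times. The same holds for uniform attachment trees \cite{BEMR}. These works measure the
influence of the seed by a total variation distance, and we adopt their measure. For
pure contraction, Tishby, Biham and Katzav \cite{TBK} showed that the degree
distribution approaches a Poisson form.

Combinations of growth and contraction have been studied mainly through their long-time
structure. Moore, Ghoshal and Newman \cite{MGN} calculated steady-state degree
distributions. Results on the giant component, degree correlations, local limits and
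clustering in related models appear in Refs.~\cite{BLT,DLL,MFD}. Mixing times are known
for a graph whose edges switch on and off independently \cite{AC}.

The work closest to ours is that of Budnick, Biham and Katzav \cite{BBK}, who
introduced the model considered here and later treated variants with preferential
attachment \cite{BBK2}. They obtained the time-dependent degree distribution $P_t(k)$ in
closed form and showed that it approaches a distribution $P_{\rm st}(k)$ that does not
depend on the initial network. From the weight of the term that contains the initial
condition they inferred a transition between fast and slow convergence. The degree
distribution, however, is only one observable. Its convergence does not tell us when
the initial network becomes undetectable by every observable.

In this paper we find that time, for the stochastic process itself and without a
mean-field approximation. The surviving part of the initial network can reveal itself
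through the number of edges, through cycles or through hubs. Our main result is that
these three signatures locate the threshold: once they have faded, no other test
succeeds. The key step is to show that the surviving edges are hidden by the
fluctuations in the numbers of small trees among the old nodes. It uses the standard
second moment method for a likelihood ratio, which was applied to a tree planted in an
Erd\H{o}s-R\'enyi (ER) network by Massouli\'e, Stephan and Towsley \cite{MST}. Here the
planted edges are attached to the oldest nodes of an inhomogeneous network, which may
have a giant component, so a reduction is needed before that method applies.

In Sec.~II we define the model. In Sec.~III we calculate the rate of convergence of the
degree distribution. The main results are stated in Sec.~IV. Lower bounds on the
distance are derived in Sec.~V and upper bounds in Sec.~VI. They are combined in
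Sec.~VII and discussed in Sec.~VIII. Three supporting calculations are given in
Appendices A--C.

\section{The model}

Fix an integer $m\ge1$ and $-1<\eta<1$, and let
\begin{equation}
p=\frac{1+\eta}{2},\qquad q=\frac{1-\eta}{2},\qquad r=\frac pq .
\end{equation}
With probability $p$, a time step adds an isolated node and then adds $m$ edges, one
after the other. Each edge joins a pair chosen uniformly among the unconnected pairs.
With probability $q$, the step deletes a uniformly chosen node and its edges.
Operations that are impossible are skipped. We denote the network at time $t$ by $\G_t$
and its size by $n_t$. As in Ref.~\cite{BBK}, we use the deterministic quantities
\begin{equation}
N_t=N_0+\eta t,\qquad
\alpha_t=\exp\left(-q\int_0^t\frac{ds}{N_s}\right),\qquad\text{so that}\quad
N_t=N_0\,\alpha_t^{1-r}.
\label{eq:alpha}
\end{equation}
For $\eta<0$ we take $t<N_0/|\eta|$. To leading order, $\alpha_t$ is the probability
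that an initial node survives up to time $t$.

We consider a sequence of initial networks $\G_0$ with $N_0\to\infty$ nodes, and
observation times $t$ that depend on $N_0$. The degree of node $v$ in $\G_0$ is $k_v$,
and $e(\cdot)$ is the number of edges of a graph. Our standing assumption is that
\begin{equation}
e(\G_0)\le CN_0\quad\text{and}\quad\G_0\text{ contains at least }cN_0\text{ disjoint edges.}
\label{eq:sparse}
\end{equation}
Here and below $C$ and $c$ are positive constants, independent of $N_0$ and $t$, whose
values may change. Equation (\ref{eq:sparse}) holds whenever the mean degree is bounded
away from zero and some moment of order larger than one is bounded, since a finite
fraction of the edges then join nodes of bounded degree. For a random initial network
the results apply to its realization.

The observer sees the network without labels or ages. As a reference we use the network
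$\G_t^\emptyset$ that evolves from $N_0$ isolated nodes, and define
\begin{equation}
d(t)=\max_{\mathcal A}\left|\Pr(\G_t\in\mathcal A)-\Pr(\G_t^\emptyset\in\mathcal A)\right|,
\end{equation}
where $\mathcal A$ runs over all sets of unlabeled graphs. If $d(t)\to1$, one snapshot
distinguishes the two networks with vanishing error. If $d(t)\to0$, no test does better
than a guess, and we say that $\G_0$ is forgotten. By the triangle inequality, any two
forgotten initial networks lead to indistinguishable outcomes. Since the unlabeled
network is a Markov chain, $d(t)$ is non-increasing in $t$.

We write ``whp'' for ``with probability tending to one'', and use $O_P$ and $o_P$ for
orders of magnitude in probability.

\section{The degree distribution}

In terms of $z=1-u$, the generating function of $P_t(k)$ obtained in Ref.~\cite{BBK} is
\begin{equation}
G_t(u)=\alpha_t^re^{-2rm(1-\alpha_t)z}G_0(1-\alpha_tz)
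+r\int_{\alpha_t}^1y^{r-1}e^{-2rmz(1-y)}dy .
\label{eq:G}
\end{equation}
The generating function $G_{\rm st}(u)$ of $P_{\rm st}(k)$ is the second term with lower
limit zero, and the corresponding mean degree is $\langle K\rangle_{\rm st}=2pm$.
Rescaling $y$ by $\alpha_t$ in the integral over $[0,\alpha_t]$, we obtain
\begin{equation}
G_t(u)-G_{\rm st}(u)=\alpha_t^re^{-2rm(1-\alpha_t)z}
\left[G_0(1-\alpha_tz)-G_{\rm st}(1-\alpha_tz)\right].
\label{eq:diff}
\end{equation}
The terms in brackets describe $P_0$ and $P_{\rm st}$ after each edge is retained with
probability $\alpha_t$. By dominated convergence, a distribution with finite mean
$\langle K\rangle$ that is thinned in this way equals
$\delta_{k,0}+\alpha_t\langle K\rangle(\delta_{k,1}-\delta_{k,0})$, up to an $\ell^1$
error $o(\alpha_t)$. The exponential in Eq.~(\ref{eq:diff}) represents convolution with
a Poisson distribution, which is unimodal. Hence, for fixed $P_0$ and $\alpha_t\to0$,
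\begin{equation}
\frac12\sum_k|P_t(k)-P_{\rm st}(k)|=\alpha_t^{r+1}
\left[\,\bigl|\langle K\rangle_0-\langle K\rangle_{\rm st}\bigr|\,
\max_k\frac{e^{-2rm}(2rm)^k}{k!}+o(1)\right].
\label{eq:rate}
\end{equation}
Thus the rate $\alpha_t^{r+1}$, found in Ref.~\cite{BBK} for the mean degree, governs
the whole distribution.

For $\eta<0$, let $\tau=|\eta|t/N_0$. The weight of the first term of Eq.~(\ref{eq:G})
is $w_t=\alpha_t^r=(1-\tau)^{(1-|\eta|)/(2|\eta|)}$. Its slope at $\tau=1$ jumps from
$0$ to $-\infty$ as $\eta$ decreases through $-1/3$. This is the transition identified
in Ref.~\cite{BBK}, and it is a property of the fraction of nodes that are original.
However, the two terms of Eq.~(\ref{eq:G}) cancel at order $w_t$ in the difference
(\ref{eq:diff}). The distance from $P_{\rm st}$ decays like
$\alpha_t^{r+1}=(1-\tau)^{1/|\eta|}$, whose slope at $\tau=1$ vanishes for all
$-1<\eta<0$. The convergence of $P_t(k)$ therefore has no transition at $\eta=-1/3$.

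The ratio of $\alpha_t^{r+1}$ to the sampling noise $N_t^{-1/2}$ is
\begin{equation}
\theta_t=\left(N_0\alpha_t^{3+r}\right)^{1/2}=\frac{N_0\alpha_t^2}{\sqrt{N_t}} .
\label{eq:theta}
\end{equation}
This parameter plays a central role below. The derivations that follow do not use the
master equation.

\section{The forgetting time}

For $0<\alpha\le1$, call a node of $\G_0$ an $\alpha$-hub if its degree exceeds
$1/(2\alpha)$. Let $h(\alpha)$ be the number of $\alpha$-hubs, and let $c_g(\alpha)$ be
the number of cycles of length $g$ in $\G_0$ that contain no $\alpha$-hub. Define
\begin{equation}
\mu(\alpha)=N_0\alpha^{3+r}+\alpha h(\alpha)+\sum_{g\ge3}c_g(\alpha)\alpha^g,
\qquad
\alpha_*=\inf\{\alpha:\mu(\alpha)\ge1\}.
\label{eq:mu}
\end{equation}
Since $h(\alpha)\le4\alpha\,e(\G_0)$ and $c_g(\alpha)\le e(\G_0)(2\alpha)^{2-g}$, we have
$\mu(\alpha)\le CN_0\alpha^2$. Therefore
\begin{equation}
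cN_0^{-1/2}\le\alpha_*\le N_0^{-1/(3+r)} .
\label{eq:range}
\end{equation}

\medskip\noindent
\textbf{Result 1 (general initial networks).}
\emph{Assume Eq.~(\ref{eq:sparse}). For every fixed $\delta>0$,}
\begin{equation}
d(t)\to1\quad\text{if }\alpha_t\ge\alpha_*N_0^{\delta},\qquad\qquad
d(t)\to0\quad\text{if }\alpha_t\le\alpha_*N_0^{-\delta}.
\end{equation}

In the clock $\ln(1/\alpha_t)$ this is a cutoff in the sense of Ref.~\cite{Diaconis}.
For light tails the window of the transition is determined as well.

\medskip\noindent
\textbf{Result 2 (light-tailed initial networks).}
\emph{Assume Eq.~(\ref{eq:sparse}) and $\sum_vk_v^{j_0}\le CN_0$, where
$j_0=\lceil3+r\rceil$. Let $C_g$ be the number of cycles of length $g$ in $\G_0$, and let}
\begin{equation}
M_t=N_0\alpha_t^{3+r}+\sum_{3\le g<3+r}C_g\alpha_t^g .
\end{equation}
\emph{Then $d(t)\to0$ if and only if $M_t\to0$, and $d(t)\to1$ if and only if
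$M_t\to\infty$.}
\medskip

When $\alpha_*=N_0^{-1/\nu+o(1)}$, we call $\nu$ the forgetting exponent. By
Eq.~(\ref{eq:alpha}), the initial network is then forgotten at size or time
\begin{equation}
N_*=N_0^{1+(r-1)/\nu+o(1)}\quad(\eta\ne0),\qquad
t_*=\left[\frac2\nu+o(1)\right]N_0\ln N_0\quad(\eta=0).
\end{equation}
In the setting of Result 2 the transition takes place while the size changes by a
constant factor, or within $O(N_0)$ steps if $\eta=0$. We now consider three families
of initial networks.

ER networks and random regular graphs of fixed mean degree have bounded moments and
$C_g=O_P(1)$ for each $g$. Thus $\nu=3+r$, and
\begin{equation}
N_*\asymp N_0^{2/(2-\eta)}\quad(\eta\neq0),\qquad
t_*=\tfrac12N_0\ln N_0+O(N_0)\quad(\eta=0).
\label{eq:ER}
\end{equation}
At this point, of order $N_0\alpha_t^2\asymp\sqrt{N_t}$ initial edges are still present.

A lattice of girth $g$ has bounded degrees and of order $N_0$ cycles of length $g$. Thus
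\begin{equation}
\nu=\min\{3+r,\,g\},
\label{eq:lattice}
\end{equation}
and the two branches meet at $\eta=(g-4)/(g-2)$. The kink is at $\eta=0$ for the square
lattice and at $\eta=1/2$ for the honeycomb lattice. The triangular lattice has $\nu=3$
for all $\eta$, which is the smallest value possible for bounded degrees.

Finally, consider a uniformly random simple network with prescribed degrees, of which of
order $N_0k^{1-\gamma}$ exceed $k$, up to a maximal degree of order
$N_0^{1/(\gamma-1)}$. Let $\gamma>3$. In the configuration model the expected number of
cycles of length $g$ is at most $C^g$, and the probability of being simple is bounded
away from zero \cite{Janson}. The cycle term in Eq.~(\ref{eq:mu}) is therefore
negligible, while the hub term is of order $N_0\alpha^\gamma$. This gives
\begin{equation}
\nu=\min\{3+r,\,\gamma\},
\label{eq:sf}
\end{equation}
with a kink at $\eta=(\gamma-4)/(\gamma-2)$.

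\section{The remnant of the initial network}

Write $\alpha=\alpha_t$ and $\theta=\theta_t$. Fix $1/2<\xi<1$ such that
$(1-r)\xi<1/2$. In Secs.~V and VI and in the Appendices we assume that
\begin{equation}
\alpha\to0,\qquad\alpha\ge N_0^{-\xi}.
\label{eq:work}
\end{equation}
Then $t$ is at most polynomial in $N_0$, all the sizes $N_i$ with $i\le t$ exceed
$N_0^{1/2+c}$, and $\sum_{i\le t}1/N_i=O(\ln N_0)$.

The \emph{node history} is the list of step types and of deleted nodes. It does not
depend on the edges. Let $S_i$ be the set of nodes that are present after step $i$ and
survive up to time $t$. Let $\sigma_i=|S_i|$ and $x_i=\ln(\alpha_i/\alpha)$. The
\emph{remnant} $H$ is the subgraph of $\G_0$ induced by $S_0$.

Given the node history, make $m$ independent \emph{attempts} at each growth step $i$.
Each attempt picks a uniform pair among the $n_i$ nodes present, whether connected or
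not. Let $R$ be the simple graph on $S_t$ that consists of the picked pairs with both
nodes in $S_t$.

In Appendix A we prove two facts. First, whp the history is \emph{typical}, which
includes the estimates
\begin{equation}
n_i=[1+o(1)]N_i,\qquad\sigma_i=[1+o(1)]N_ie^{-x_i},
\label{eq:typical}
\end{equation}
uniformly in $i\le t$. Second, $\G_t$ is within total variation distance $o(1)$ of
$H\cup R$, and $\G_t^\emptyset$ is within $o(1)$ of $R$. It thus suffices to compare
$H\cup R$ with $R$.

For $u,v\in S_t$, let $\pi_{uv}$ be the expected number of attempts that pick the pair
$uv$, given the history. Distinct pairs require distinct attempts. Therefore, the
probability that $R$ contains a given set of pairs is at most the product of their
$\pi_{uv}$. Appendix A also shows that for a typical history
\begin{equation}
\pi_{\max}\le\frac{C\ln N_0}{\min(N_0,N_t)},\qquad
\sum_v\pi_{uv}\le C,\qquad\sum_{u,v}\pi_{uv}^2\le C .
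\label{eq:pi}
\end{equation}
If only the attempts up to time $t'$ are counted, the second bound improves to
$C\alpha/\alpha_{t'}$.

Given its size $\sigma_0\sim N_0\alpha$, the set $S_0$ is a uniform subset of the
initial nodes. We can therefore arrange that whp
\begin{equation}
H^-\subseteq H\subseteq H^+,
\end{equation}
where $H^-$ and $H^+$ are obtained from $\G_0$ by retaining each node independently with
probability $\alpha/2$ and $2\alpha$, respectively.

We will use the following observation. Suppose that $X\le X'$, $X=O_P(1)$ and
$\Pr(X'\ge X+c)\ge c$. Then the distance between the distributions of $X$ and $X'$ is
bounded away from zero. Indeed, after both variables are clipped to a large fixed
interval, their means differ by at least $c^2/2$. We now describe the three signatures
of the remnant.

\medskip\noindent
\textbf{Edges.} \emph{If $\theta\to\infty$ then $d(t)\to1$. If $\theta\ge c$ then
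$\liminf d(t)>0$.}

Let $\Phi$ be the number of edges of a graph minus $pm$ times its number of nodes. In
Appendix B we show that
\begin{equation}
\Phi(R)=-pmN_0\alpha^2[1+o_P(1)]+O_P(\sqrt{N_t}).
\label{eq:Phi}
\end{equation}
By Eq.~(\ref{eq:sparse}), $H^-$ has whp at least $cN_0\alpha^2$ edges. The expected
fraction of the edges of $H$ that lie in $R$ is at most $\pi_{\max}=o(1)$. Hence whp
$\Phi(H\cup R)-\Phi(R)\ge cN_0\alpha^2=c\,\theta\sqrt{N_t}$. For $\theta\to\infty$ this
shift dominates the fluctuations in Eq.~(\ref{eq:Phi}). For $\theta\asymp1$ we apply the
observation above to $\Phi/\sqrt{N_t}$.

\medskip\noindent
\textbf{Cycles.} \emph{Fix $g$. Consider a family of cycles of length $g$ in $\G_0$,
all of whose nodes have degree at most $\Delta$. Let $\Lambda$ be the expected number of
them in $H^-$, and let $\Xi=\max(1,\alpha\Delta)^{g-1}$. If $\Lambda/\Xi\to\infty$ then
$d(t)\to1$. If $\Lambda/\Xi\ge c$ then $\liminf d(t)>0$.}

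By Eq.~(\ref{eq:pi}), the expected number of cycles of length $g$ in $R$ is at most
\begin{equation}
\operatorname{tr}\pi^g\le\Bigl(\max_u\sum_v\pi_{uv}\Bigr)^{g-2}\sum_{u,v}\pi_{uv}^2=O(1).
\end{equation}
Let $Z$ count the cycles of the family that lie in $H^-$. A given cycle meets at most
$C\Delta^j$ cycles of the family that have exactly $j$ nodes outside it, where
$j\le g-1$. Thus $\Var Z\le C\Lambda\Xi$. In the first case $Z\to\infty$ in probability,
so the number of cycles of length $g$ separates the two networks. In the second case
$\Pr(Z\ge1)\ge(\E Z)^2/\E Z^2\ge c$. A given cycle of $H$ lies in $R$ with probability at
most $\pi_{\max}$, so the observation applies to the number of cycles of length $g$.

\medskip\noindent
\textbf{Hubs.} \emph{If whp $H$ has a node of degree larger than $\ln N_0$, then
$d(t)\to1$.}

By Eq.~(\ref{eq:pi}), a node has degree at least $k$ in $R$ with probability at most
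$C^k/k!$. Since $N_t$ is polynomial in $N_0$, whp all degrees in $R$ are below $\ln N_0$.

\section{The masking of a sparse remnant}

We now show that a remnant that has none of these signatures cannot be detected.

\medskip\noindent
\textbf{Masking bound.} \emph{Fix $J$ and $L$, and suppose that $\theta\le L$. Condition
on a typical history in which $H$ is a forest whose components have fewer than $J$
nodes, and $e(H)\le LN_0\alpha^2$. Then the total variation distance between the
unlabeled graphs $H\cup R$ and $R$ is at most}
\begin{equation}
\min\{C\theta,\,1-c\}+o(1),
\label{eq:mask}
\end{equation}
\emph{where $C$ and $c>0$ depend only on $m$, $\eta$, $J$ and $L$.}
\medskip

Call a node \emph{marked} if it lies on an edge of $H$. The assumption $\theta\le L$
gives $\alpha\le CN_0^{-1/(3+r)}$ and $N_0\alpha^2\le L\sqrt{N_t}$. Hence, by
Eq.~(\ref{eq:pi}),
\begin{equation}
e(H)\,\pi_{\max}\to0 .
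\label{eq:small}
\end{equation}

\subsection{Reduction to the old nodes}

Let $\epsilon$ be a small constant, to be chosen below. Take $t_1<t_2<t$ such that
$\alpha/\alpha_{t_1}\to\epsilon$ and $\alpha/\alpha_{t_2}\to2\epsilon$. Let $X'$ be the
graph on $S_{t_2}$ formed by the attempts up to time $t_2$, and let $X=H\cup X'$. Later
attempts are independent of $X'$, and their distribution is invariant under permutations
of $S_{t_2}$. A coupling in which $X$ and $X'$ are isomorphic thus extends to a coupling
in which the final graphs are isomorphic. It is therefore enough to prove
Eq.~(\ref{eq:mask}) for the unlabeled graphs $X$ and $X'$.

The advantage is that $X'$ is strongly subcritical. For the attempts up to $t_2$, the
sums $\sum_v\pi_{uv}$ are bounded by $\rho=C_1\epsilon$. Here $C_1$, like $c_1$ below,
does not depend on $\epsilon$.

\subsection{A homogeneous part of the network}

Let $V=S_{t_1}$, $n=|V|$ and $D=\binom n2$. By Eq.~(\ref{eq:typical}),
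$n\sim\epsilon N_{t_1}\sim\epsilon^rN_t$ and $|S_{t_2}|\sim2^rn$. An attempt at a step
$i\in(t_1,t_2]$ picks a pair in $V$ with probability $D/\binom{n_i}2\asymp\epsilon^2$.
With probability close to one it picks a node that does not survive, and then it has no
effect on $R$. Using an independent coin, we declare some outcomes of the latter kind
\emph{blank}, so that a blank also has probability $D/\binom{n_i}2$. An attempt in this
time interval is \emph{reserved} if it picks a pair in $V$ or is blank.

Condition on the set of reserved attempts and on the outcomes of all other attempts up
to $t_2$. The reserved attempts are then independent, and each is uniform over the $D$
pairs in $V$ and $D$ blank outcomes.

Consider the marked nodes, the nodes of $S_{t_2}\setminus V$, and the endpoints of the
edges of $X'$ that come from unreserved attempts. Let $U$ be the union of the components
of $X$ that contain such nodes, and let $W=S_{t_2}\setminus U\subseteq V$ have size $w$.
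Condition also on $U$ and on the indices and outcomes of the reserved attempts that
touch $U$. The only information about the other reserved attempts is that they avoid
$U$. If there are $\ell$ of them, they form on $W$ a multigraph distributed as
$\Gamma(w,\ell)$. This is the multigraph generated by $\ell$ independent attempts, each
uniform over the $\binom w2$ pairs of $w$ nodes and $D$ blanks.

The interval $(t_1,t_2]$ contains of order $N_{t_1}$ growth steps. The numbers of
reserved and of blank attempts are sums of independent indicators, with means of order
$\epsilon n$. The number of attempts up to $t_2$ that pick a pair in $S_{t_2}$ is also
such a sum, with mean at most $\rho|S_{t_2}|/2$. Now $\ell$ is at least the number of
blanks, $W$ contains every node of $V$ that is isolated in $X$, and $e(H)=o(n)$. By
Chebyshev's inequality, for small $\epsilon$ we have whp
\begin{equation}
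n/2\le w\le n,\qquad\kappa n\le\ell\le n,\qquad\text{where }\kappa=c_1\epsilon .
\label{eq:wl}
\end{equation}

Let $F$ be the union of the components of $X$ that contain a marked node, and let $F'$
be the restriction of $X'$ to the nodes of $F$. Both are determined by the conditioning.
Up to the merging of repeated edges, which cannot increase the distance,
\begin{equation}
X=F_0\sqcup F\sqcup\Gamma(w,\ell),\qquad X'=F_0\sqcup F'\sqcup\Gamma(w,\ell),
\label{eq:decomp}
\end{equation}
where $\sqcup$ is the disjoint union and $F_0$ is common to both.

\subsection{The components that contain the remnant}

Let $B=6e^3/\kappa$. For a forest $F$ define
\begin{equation}
\Omega(F)=\sum_{T}\left[\Aut(T)B^{|T|}\right]^{1/2},
\end{equation}
where the sum runs over its components, $|T|$ is the number of nodes and $\Aut(T)$ is
the number of automorphisms. In this subsection we condition only on the history.

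For a tree $T$ with $k$ nodes, let $I(T)$ count the injective maps of $T$ into $X$ that
preserve edges and whose image contains a marked node. To bound $\E I(T)$, choose the
marked node, its preimage, and the set of edges of $T$ that are mapped into $H$. There
are at most $2e(H)\,k\,2^k$ choices. The chosen edges divide $T$ into blocks, each of
which must have fewer than $J$ nodes. The first block can be mapped in at most $J^J$
ways.

We attach the other blocks one at a time, each through an edge of $X'$. A block of one
node contributes a factor of at most $\rho$. A larger block must be entered at a marked
node, so it contributes at most $2e(H)\pi_{\max}J^J$. By Eq.~(\ref{eq:small}) this is
below $\rho^J$ for large $N_0$. In both cases the factor is at most $\rho$ per node, so
\begin{equation}
\E I(T)\le2e(H)\,k\,2^kJ^J\rho^{k-J}.
\label{eq:I}
\end{equation}
There are at most $4^k$ unlabeled trees with $k$ nodes. Since
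$\rho\sqrt B=O(\sqrt\epsilon)$, we can now fix $\epsilon$ so small that
$8\rho\sqrt B\le1/2$.

Suppose that a component of $F$ contains a cycle. Since $H$ is a forest, this component
has a spanning tree that includes all its edges from $H$. It also has a further edge,
which belongs to $X'$. The extra edge multiplies the bound (\ref{eq:I}) by at most
$k^2\pi_{\max}$. Summing over trees, we find that $F$ is a forest except with probability
$O(e(H)\pi_{\max})=o(1)$.

In that case $F'$ is a forest too. Each component $T$ of $F$ or $F'$ contains a marked
node and contributes $\Aut(T)$ maps to $I(T)$. Let
$\bar\Omega=\Omega(F)+\Omega(F')+e(H)\sqrt B$. Equation (\ref{eq:I}) gives
\begin{equation}
\E\bigl[\bar\Omega;\ F\text{ is a forest}\bigr]
\le2\sum_TB^{|T|/2}\,\E I(T)+e(H)\sqrt B\le Ce(H)\le C\theta\sqrt n .
\label{eq:Omega}
\end{equation}

\subsection{Comparison of the two networks}

For distributions $Q$ and $P$, write $\|Q/P\|^2=\sum_xQ(x)^2/P(x)$. In Appendix C we
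prove the following bound, under Eq.~(\ref{eq:wl}). Let $\tilde F$ be a forest with $k$
nodes, let $b\ge0$ be an integer, and let $s=e(\tilde F)+b$. Suppose that
$\Omega=\Omega(\tilde F)+b\sqrt B$ is $O(\sqrt n)$. Then for large $n$ the unlabeled
multigraphs satisfy
\begin{equation}
\left\|\frac{\tilde F\sqcup\Gamma(w-k,\ell-s)}{\Gamma(w,\ell)}\right\|^2
\le\exp\left(\frac{10\,\Omega^2}{n}\right).
\label{eq:chi}
\end{equation}

Let $P$ and $P'$ be the distributions of the two graphs in Eq.~(\ref{eq:decomp}). Let $k$
be the common number of nodes of $F$ and $F'$, and let $Q$ be the distribution of
\begin{equation}
F_0\sqcup F\sqcup F'\sqcup\Gamma(w-k,\ell-e(F)).
\end{equation}
We apply Eq.~(\ref{eq:chi}) twice, first with $\tilde F=F$ and $b=0$, and then with
$\tilde F=F'$ and $b=e(F)-e(F')\le e(H)$. This shows that $\|Q/P'\|^2$ and $\|Q/P\|^2$
are both at most $\exp(10\bar\Omega^2/n)$.

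The distance between $Q$ and $P$ is at most $\frac12(\|Q/P\|^2-1)^{1/2}$, and likewise
for $P'$. The distance between $P$ and $P'$ is therefore at most $C\bar\Omega/\sqrt n$,
a bound that is trivial for $\bar\Omega>\sqrt n$. Averaging by means of
Eq.~(\ref{eq:Omega}) gives the first bound in Eq.~(\ref{eq:mask}).

For any event $\mathcal A$, the Cauchy-Schwarz inequality gives
\begin{equation}
P(\mathcal A)+P'(\mathcal A^c)\ge
\left[Q(\mathcal A)^2+Q(\mathcal A^c)^2\right]e^{-10\bar\Omega^2/n}
\ge\tfrac12e^{-10\bar\Omega^2/n}.
\end{equation}
The minimum of the left hand side over $\mathcal A$ is one minus the distance. By
Eq.~(\ref{eq:Omega}), $\bar\Omega\le C\sqrt n$ with probability at least $1/2-o(1)$. This
gives the second bound and completes the proof of Eq.~(\ref{eq:mask}).

\section{The location of the threshold}

The node history has the same distribution for both initial conditions, so $d(t)$ is at
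most the average of the conditional distances plus $o(1)$. Moreover,
$\E\,e(H^+)\le CN_0\alpha^2$, so the condition $e(H)\le LN_0\alpha^2$ fails with
probability at most $C/L+o(1)$. Letting $N_0\to\infty$ and then $L\to\infty$ in the
masking bound, we obtain the following criterion.

\medskip\noindent
\emph{If $\theta\to0$ and, for some fixed $J$, whp $H$ is a forest whose components have
fewer than $J$ nodes, then $d(t)\to0$.}
\medskip

We also need a counting bound. A connected set of $j$ nodes can be built by starting
from its node of highest degree and adding one neighbor at a time. The number of such
sets within a given collection of nodes is therefore at most
\begin{equation}
(j-1)!\sum_vk_v^{j-1},
\label{eq:count}
\end{equation}
where the sum runs over the collection. Below we pass freely to subsequences.

\subsection{Proof of Result 1}

Since $d(t)$ is monotonic, we may take $\delta$ small and
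$\alpha\sim\alpha_*N_0^{\pm\delta}$. By Eq.~(\ref{eq:range}), Eq.~(\ref{eq:work}) then
holds. Fix an integer $J>1+2/\delta$.

Let $\alpha\sim\alpha_*N_0^{-\delta}$ and $\beta=\alpha_*/2$, so that $\mu(\beta)<1$.
Then $\theta^2\le(\alpha/\beta)^{3+r}\to0$. The expected number of $\beta$-hubs in $H^+$
is at most $2\alpha/\beta$. The expected number of cycles in $H^+$ without a $\beta$-hub
is at most $(2\alpha/\beta)^3$. By Eq.~(\ref{eq:count}), the expected number of
connected sets of $J$ nodes in $H^+$ without a $\beta$-hub is at most
$CN_0(\alpha/\beta)^{J-1}$. All three tend to zero, and the criterion gives $d(t)\to0$.

Now let $\alpha\sim\alpha_*N_0^{\delta}$, and choose $\beta\in[\alpha_*,2\alpha_*]$ with
$\mu(\beta)\ge1$. Call a node \emph{large} if its degree exceeds
$N_0^{-\delta/2}/\beta$. Every $\beta$-hub is large. There are three cases.

(a) If $N_0\beta^{3+r}\ge1/2$, then $\theta\to\infty$ and the edges give $d(t)\to1$.

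(b) Suppose that there are at least $1/(10\beta)$ large nodes. We may assume that $H^-$
contains two independent samples of nodes, each of density $\alpha/4$. Whp the first
sample contains a large node, and the second contains at least $cN_0^{\delta/2}$ of its
neighbors. The hubs give $d(t)\to1$.

(c) Otherwise, the first two terms of $\mu(\beta)$ sum to at most $3/5$. In the third
term, the cycles through large nodes contribute at most
\begin{equation}
\frac1{10\beta}\sum_{g\ge3}(2\beta)^{1-g}\beta^g=\frac1{20}.
\end{equation}
The cycles of length $g\ge J$ without large nodes contribute at most
$N_0\sum_{g\ge J}N_0^{-\delta(g-1)/2}=o(1)$. Hence $c_g(\beta)\beta^g\ge1/(3J)$ for some
$g<J$. For these cycles $\Lambda\ge c(\alpha/\beta)^g$ and
$\Xi\le(\alpha/\beta)^{g-1}$. Thus $\Lambda/\Xi\to\infty$, and the cycles give
$d(t)\to1$.

\subsection{Proof of Result 2}

By Eq.~(\ref{eq:count}), $C_g=O(N_0)$ for $g\le j_0$. Hence $M_t\to0$ whenever
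$\alpha=O(N_0^{-1/2})$, and by monotonicity we may assume that $\alpha\ge N_0^{-1/2}$.
If $\theta\to\infty$, we may increase $t$ so that $\alpha\to0$ while $\theta$ still
diverges, and the edges give $d(t)\to1$. It remains to treat bounded $\theta$, for which
$\alpha\le CN_0^{-1/(3+r)}$.

The maximal degree is at most $CN_0^{1/j_0}\le C/\alpha$. Thus $\Xi=O(1)$ for the family
of all cycles of any fixed length. If $M_t\to\infty$, then $C_g\alpha^g\to\infty$ for
some $g<3+r$, so $d(t)\to1$. If $M_t\ge c$, then $\theta$ or one of the terms
$C_g\alpha^g$ is bounded away from zero, so $\liminf d(t)>0$.

For the converse statements take $J=j_0+1$. By Eq.~(\ref{eq:count}), the expected number
of connected sets of $J$ nodes in $H^+$ is at most
$CN_0\alpha^{j_0+1}\le C\theta^2\alpha\to0$. The expected number of cycles of length at
most $j_0$ in $H^+$ is at most $CM_t$. If $M_t\to0$, the criterion gives $d(t)\to0$.

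If $M_t$ is bounded, we use Harris' inequality \cite{Harris}, by which decreasing events
in independent percolation are positively correlated. The probability that $H^+$ has no
cycle of length at most $j_0$ is at least
\begin{equation}
\prod_{g=3}^{j_0}\left[1-(2\alpha)^g\right]^{C_g}\ge e^{-CM_t}\ge c .
\end{equation}
For large fixed $L$, the hypotheses of the masking bound thus hold with probability
bounded away from zero. Its second part gives $\limsup d(t)<1$. This completes the proof.

\section{Summary and Discussion}

We determined when a network that evolves by node addition, random attachment and random
node deletion becomes independent of its initial condition. This extends the convergence
result of Ref.~\cite{BBK} from the degree distribution to all properties of the
unlabeled network, and supplies a sharp threshold for it. The threshold is given by
Eq.~(\ref{eq:mu}) under overall growth, under overall contraction and at constant mean
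size.

The threshold differs from the time scales suggested by simple counting. The original
nodes become a negligible fraction of the network as soon as $\alpha_t\ll1$, while the
last original edge disappears when $\alpha_t$ is of order $N_0^{-1/2}$ or smaller. An ER
network is forgotten in between, at $\alpha_t\asymp N_0^{-1/(3+r)}$. In this case the
numbers of nodes and edges already provide a test that works up to the optimal scale.
For lattices and scale-free networks, cycles or hubs can remain visible after the
deviation of the degree distribution has fallen below the sampling noise $N_t^{-1/2}$.

The convergence of the degree distribution has no singularity at $\eta=-1/3$. The
forgetting exponent does have transitions, Eqs.~(\ref{eq:lattice}) and (\ref{eq:sf}), at
which the longest-lived signature changes. Their location depends on the initial
network.

We did not determine the limiting shape of $d(t)$ inside the transition window. The end
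points $\eta=\pm1$ are not covered. Neither is preferential attachment, for which the
reduction in Sec.~VI~A fails because new edges depend on the existing degrees.

\appendix

\section{The node history and the independent attempts}

Sums over steps are estimated by integrals over $x=x_i$, using
\begin{equation}
N_i=N_te^{(1-r)x},\qquad|di|=\frac{N_i}{q}\,dx .
\label{eq:change}
\end{equation}

\emph{Typical histories.} By Hoeffding's inequality and a union bound, whp
\begin{equation}
|n_i-N_i|\le\sqrt i\,\ln N_0\qquad\text{for all }i\le t .
\label{eq:hoeff}
\end{equation}
Under Eq.~(\ref{eq:work}) this gives $n_i/N_i=1+O(N_0^{-c})$.

Given the step types, $j$ specified nodes that are present after step $i$ all survive
with probability $\prod(1-j/n_{l-1})$, where the product runs over the deletion steps
$l\in(i,t]$. Hence the survival events of disjoint sets of nodes are negatively
correlated. Let $a_i$ be the product for $j=1$. In $\ln a_i$ we may replace $n_{l-1}$ by
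$N_{l-1}$ with an error $O(N_0^{-c}\ln N_0)$. Since $\sum_lN_l^{-2}=o(1)$, Kolmogorov's
maximal inequality then gives whp $a_i=[1+o(1)]e^{-x_i}$, uniformly in $i$.

Given such step types, $\sigma_i$ has mean $n_ia_i\sim N_te^{-rx_i}\ge N_0^{1-\xi}$, and
its variance is at most its mean. We apply Chebyshev's inequality on a grid of spacing
$1/\ln N_0$ in $x$, which has $O(\ln^2N_0)$ points. Since $\sigma_i$ is monotonic in $i$,
this proves Eq.~(\ref{eq:typical}).

Finally, each of the $\lfloor N_0^{1/4}\rfloor$ steps that follow step $i$ has
conditional probability at least $q/2$ to delete a node that was present after step $i$.
A Chernoff bound and a union bound show that whp
\begin{equation}
n_i-\sigma_i\ge cN_0^{1/4}\qquad\text{for all }i\le t-N_0^{1/4}.
\label{eq:doomed}
\end{equation}
A history is typical if it satisfies all the estimates above.

\emph{Pair probabilities.} We have $\pi_{\max}\le C\sum_iN_i^{-2}$, which gives the first
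bound in Eq.~(\ref{eq:pi}). For the attempts up to time $t'$,
\begin{equation}
\sum_v\pi_{uv}\le C\sum_{i\le t'}\frac{\sigma_i}{N_i^2}
\le C\int_{x_{t'}}^\infty e^{-x}dx=C\frac{\alpha}{\alpha_{t'}} .
\end{equation}
Summing over pairs of attempts, at steps $l\le l'$, we obtain
\begin{equation}
\sum_{u,v}\pi_{uv}^2\le C\sum_{l\le l'}\frac{\sigma_l^2}{N_l^2N_{l'}^2}
\le C\int_0^\infty dx\,e^{-(1+r)x}\int_0^xdx'\,e^{(r-1)x'}=\frac{C}{2(1+r)} .
\end{equation}

\emph{Replacement by independent attempts.} In the original process, the ratio
$e(\G_i)/n_i$ increases by at most $m/n_i$ in a growth step, and does not increase on
average in a deletion step. Given typical step types,
$e(\G_i)/n_i+\sum_{i<l\le t}m/n_l$ is thus a non-negative supermartingale that starts at
$O(\ln N_0)$. It follows that whp
\begin{equation}
e(\G_i)\le n_i\ln^2N_0\qquad\text{for all }i\le t .
\label{eq:edges}
\end{equation}

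Now condition on a typical history, and follow the graph induced on the surviving nodes.
Consider the placement of one edge at step $i$. Let $\Pi=\binom{n_i}2$, let $E$ be the
current number of edges in the whole network, and let $f$ be the number of unconnected
pairs in $S_i$. Each of these pairs is added with probability $1/(\Pi-E)$ in the original
process, and with probability $1/\Pi$ by an independent attempt. The relative entropy of
the first rule with respect to the second is at most their $\chi^2$ divergence, which is
\begin{equation}
\frac{fE^2}{(\Pi-E)^2(\Pi-f)}\le
\frac{C\ln^2N_0}{N_i}\min\left\{1,\frac{\ln^2N_0}{n_i-\sigma_i}\right\}.
\label{eq:KL}
\end{equation}
Here we used Eq.~(\ref{eq:edges}) and
$\Pi-f\ge\max\{E,(n_i-\sigma_i)(n_i-1)/2\}$.

Modify the original process so that it switches to independent attempts once
Eq.~(\ref{eq:edges}) fails. This changes it with probability $o(1)$. By the chain rule
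and the convexity of relative entropy, the relative entropy between the two evolutions
on the surviving nodes is at most the sum of the bounds (\ref{eq:KL}). By
Eq.~(\ref{eq:doomed}) this sum is $O(N_0^{-1/4}\ln^5N_0)$. Pinsker's inequality shows
that $\G_t$ is within distance $o(1)$ of $H\cup R$. The same argument applies to
$\G_t^\emptyset$, for which $H$ has no edges.

\section{Calculation of the number of edges}

Let $A$ be the number of attempts whose two nodes survive up to time $t$. Given a typical
history, the expected number of pairs of such attempts that coincide is at most
$\sum\pi_{uv}^2$. Hence $e(R)=A-O_P(1)$.

Condition now only on the step types. Let $y_i$ be the expected number of attempts up to
step $i$ whose two nodes are present after that step. A growth step changes $y_i$ to
$y_i+m$, and a deletion step changes it to $y_i(1-2/n_i)$. By induction,
$0\le y_i\le mn_i$.

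Consider two attempts at steps $l\le l'$. By the negative correlation noted in Appendix
A, the probability that they are disjoint and both survive is at most the product of
their survival probabilities. The probability that they share a node and both survive is
at most $4a_l^2/n_{l'}$. For typical step types we therefore have
\begin{equation}
\Var A\le y_t+C\sum_{l\le l'}\frac{e^{-2x_l}}{N_{l'}}
\le y_t+CN_t\int_0^\infty xe^{-(1+r)x}dx\le CN_t .
\end{equation}
Thus $e(R)=y_t+O_P(\sqrt{N_t})$.

It remains to average over the step types. The variable $Y_i=y_i-pmn_i$ has bounded
increments, and its conditional drift is
\begin{equation}
p(m-pm)+q\left(pm-\frac{2y_i}{n_i}\right)=-\frac{2q}{n_i}Y_i .
\end{equation}
Therefore $Y_i/b_i$ is a martingale, where $b_i=\prod_{l<i}(1-2q/n_l)$. We stop it when
Eq.~(\ref{eq:hoeff}) first fails. Until then $b_i=[1+o(1)]\alpha_i^2$, so the variance of
the stopped martingale is at most
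\begin{equation}
C\sum_{i\le t}\alpha_i^{-4}\le C\alpha^{-4}N_t\int_0^\infty e^{-(3+r)x}dx .
\end{equation}
Since $Y_0=-pmN_0$, we obtain $Y_t=-pmN_0\alpha^2[1+o_P(1)]+O_P(\sqrt{N_t})$. This proves
Eq.~(\ref{eq:Phi}).

\section{Calculation of the likelihood ratio for a planted forest}

Suppose that $\tilde F$ has $d_T$ components of type $T$. In $\Gamma(w,\ell)$, let $Z_T$
count the components that are copies of $T$ without repeated edges, and let $Z_\circ$
count the blank attempts. Define
\begin{equation}
Y=\binom{Z_\circ}{b}\prod_T\binom{Z_T}{d_T},\qquad
\mathcal S=b!\prod_Td_T!\,\Aut(T)^{d_T},\qquad Q_j=D+\binom{w-j}2 .
\end{equation}
Thus $Y$ counts the occurrences of a pattern that consists of $\tilde F$ and $b$ blanks.
An occurrence uses $k$ nodes and $s$ attempts, and all other attempts must avoid these
nodes. In terms of falling factorials,
\begin{equation}
\E Y=\frac{(w)_k(\ell)_sD^b}{\mathcal S}\,\frac{Q_k^{\ell-s}}{Q_0^\ell}.
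\label{eq:EY}
\end{equation}
Given an occurrence, the rest of the multigraph is $\Gamma(w-k,\ell-s)$. The likelihood
ratio in Eq.~(\ref{eq:chi}) is therefore $Y/\E Y$. Its second moment equals
$\E'Y/\E Y$, where $\E'$ refers to $\tilde F\sqcup\Gamma(w-k,\ell-s)$.

To evaluate $\E'Y$, classify occurrences by the numbers $j_T$ of trees and $b'$ of blanks
that they share with the planted pattern. The shared part has $j=\sum_Tj_T|T|$ nodes and
$f=b'+\sum_Tj_T(|T|-1)$ attempts. It can be chosen in
$\binom b{b'}\prod_T\binom{d_T}{j_T}$ ways. The rest of the pattern must occur in
$\Gamma(w-k,\ell-s)$. By Eq.~(\ref{eq:EY}), its expected number of occurrences divided by
$\E Y$ is at most
\begin{equation}
\frac{Q_{2k-j}^f\;b^{b'}\prod_T[d_T\Aut(T)]^{j_T}}{(w-k)^j(\ell-s)^fD^{b'}}
\left(\frac{Q_0Q_{2k-j}}{Q_k^2}\right)^{\ell}
\left(\frac{Q_k}{Q_{2k-j}}\right)^{2s}.
\label{eq:ratio}
\end{equation}

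Since $k,s\le\Omega=O(\sqrt n)$, for large $n$ we have $w-k\ge n/3$ and
$\ell-s\ge\kappa n/2$. Moreover, $n^2/3\le D\le Q_i\le2D\le n^2$ and
$Q_i\le e^{3/n}Q_{i+1}$. The identity $Q_0+Q_{2k}=2Q_k+k^2$ gives
$Q_0Q_{2k}\le Q_k^2e^{3k^2/n^2}$. As $\ell\le n$, the last two factors in
Eq.~(\ref{eq:ratio}) together are at most $\exp[3j+(3k^2+6ks)/n]$.

Apart from the common factor $\exp[(3k^2+6ks)/n]$, each shared tree thus contributes at
most
\begin{equation}
d_T\Aut(T)\left(\frac{3e^3}{n}\right)^{|T|}\left(\frac{2n}{\kappa}\right)^{|T|-1}
\le\frac{d_T\Aut(T)B^{|T|}}{n},
\end{equation}
and each shared blank contributes at most $4b/(\kappa n)\le bB/n$. We use
$\binom di\le d^i/i!$ and sum over all $j_T$ and $b'$, which gives
\begin{equation}
\frac{\E'Y}{\E Y}\le
\exp\left[\frac{3k^2+6ks+Bb^2+\sum_Td_T^2\Aut(T)B^{|T|}}{n}\right]
\le\exp\left(\frac{10\,\Omega^2}{n}\right).
\end{equation}
This proves Eq.~(\ref{eq:chi}).

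\begin{thebibliography}{99}

\bibitem{BMR} S. Bubeck, E. Mossel and M. Z. R\'acz, On the influence of the seed graph
in the preferential attachment model, arXiv:1401.4849.

\bibitem{CDKM} N. Curien, T. Duquesne, I. Kortchemski and I. Manolescu, Scaling limits
and influence of the seed graph in preferential attachment trees, arXiv:1406.1758.

\bibitem{BEMR} S. Bubeck, R. Eldan, E. Mossel and M. Z. R\'acz, From trees to seeds: on
the inference of the seed from large trees in the uniform attachment model, Bernoulli
\textbf{23}, 2887 (2017).

\bibitem{TBK} I. Tishby, O. Biham and E. Katzav, Convergence towards an
Erd\H{o}s-R\'enyi graph structure in network contraction processes, arXiv:2009.02890;
see also arXiv:2009.04249.

\bibitem{MGN} C. Moore, G. Ghoshal and M. E. J. Newman, Exact solutions for models of
evolving networks with addition and deletion of nodes, Phys. Rev. E \textbf{74}, 036121
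(2006).

\bibitem{BLT} T. Britton, M. Lindholm and T. Turova, A dynamic network in a dynamic
population: asymptotic properties, arXiv:1104.0148.

\bibitem{DLL} J. D\'iaz, L. Lichev and B. Lodewijks, Dynamic random graphs with vertex
removal, arXiv:2207.05046.

\bibitem{MFD} P. Mann, L. Fang and S. Dobson, Exact solutions for models of evolving
clustered networks with addition and deletion via age-resolved message passing,
arXiv:2609.18982.

\bibitem{AC} B. Armbruster and J. G. Carlsson, Dynamic network models, arXiv:1103.2843.

\bibitem{BBK} B. Budnick, O. Biham and E. Katzav, The structure of networks that evolve
under a combination of growth, via node addition and random attachment, and contraction,
via random node deletion, arXiv:2209.10027.

\bibitem{BBK2} B. Budnick, O. Biham and E. Katzav, Phase transition in evolving networks
that combine preferential attachment and random node deletion, arXiv:2412.14549; see
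also arXiv:2505.16574.

\bibitem{MST} L. Massouli\'e, L. Stephan and D. Towsley, Planting trees in graphs, and
finding them back, arXiv:1811.01800.

\bibitem{Diaconis} P. Diaconis, The cutoff phenomenon in finite Markov chains, Proc.
Natl. Acad. Sci. USA \textbf{93}, 1659 (1996).

\bibitem{Janson} S. Janson, The probability that a random multigraph is simple, Combin.
Probab. Comput. \textbf{18}, 205 (2009).

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain
percolation process, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).

\end{thebibliography}

\end{document}
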